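# A renormalized Laplace approximation for all sparse generalized linear models when q log(ep/q) = o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barber, Drton and Tan proved that the Laplace approximation to the evidence is accurate simultaneously for all generalized linear models using at most $q$ of $p$ covariates, provided $n\gg q^3\max(\log p,\log^3 n)$. For Gaussian designs and bounded responses, we prove that a Laplace approximation with a renormalized cumulant function has vanishing relative error, simultaneously for all these models, whenever $q\log(ep/q)=o(n)$. In particular, one formula covers every dimension $d=o(n)$. Within this range the ordinary Laplace approximation is uniformly accurate when $q^2=o(n)$, and this condition cannot be weakened. For fixed designs, under the original hypotheses, we reduce the required sample size to $n\gtrsim q\log(ep/q)$ and improve the error bound.

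## 1. Setting and results

### 1.1 Setting

Given covariates $X_i\in\mathbb R^p$, the responses $Y_1,\dots,Y_n$ are independent, with densities $\exp\{y\theta_i-b(\theta_i)\}$ with respect to a fixed measure. Here $b$ is finite on $\mathbb R$, $\theta_i=X_i^\top\beta_0$, and $\beta_0$ has at most $q\le p$ nonzero entries. The log-likelihood is
$$\log L(\beta)=\sum_i\{Y_iX_i^\top\beta-b(X_i^\top\beta)\}.$$
A *model* is a set $J\subset[p]$ of size $d=|J|\in[1,q]$. It has a prior density $f_J$, a maximum likelihood estimator $\hat\beta_J$, and a negative Hessian $H_J$. Put
$$\mathrm{Ev}(J)=\int_{\mathbb R^J}Lf_J,\qquad \mathrm{Lap}(J)=L(\hat\beta_J)f_J(\hat\beta_J)\Big(\frac{(2\pi)^d}{\det H_J(\hat\beta_J)}\Big)^{1/2}.$$

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The hypotheses of Barber, Drton and Tan [1] are as follows.

- **(A1)** $|\beta_0|\le a_0$.
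- **(A2)** $c_-(|\beta|)I\preceq H_S(\beta)/n\preceq c_+(|\beta|)I$ for $|S|\le 2q$ and $\beta\in\mathbb R^S$, where $c_->0$ is nonincreasing and $c_+$ is nondecreasing.
- **(A3)** $\|H_S(\beta)-H_S(\beta')\|\le c_{\rm change}\,n|\beta-\beta'|$ for $|S|\le2q$ and $\beta,\beta'\in\mathbb R^S$.
- **(B1)** $\log f_J$ is $K_1$-Lipschitz on $\{|\beta|\le a+1\}$, where $a$ is the bound on the estimators from Lemma 1.
- **(B2)** $f_J\le e^{K_2}f_J(0)$.

We also use two further conditions.

- **(B3)** $\nabla\log f_J$ is $K_3$-Lipschitz on $\{|\beta|\le a+1\}$.
- **(G)** The $X_i$ are i.i.d. $N(0,\Sigma)$, and the principal submatrices of $\Sigma$ of order at most $2q$ have eigenvalues in $[1/\kappa,\kappa]$. Moreover, $b''>0$ and $b^{(j)}$ is bounded for each $j\ge2$.

Priors $N(0,\sigma^2I)$ satisfy (B1)–(B3). The condition on $b$ holds for logistic regression and for every nondegenerate family with bounded responses.

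### 1.2 Previous results

**Many models.** Theorem 1 of [1] gives uniform relative error $O(\sqrt{d^3\log^3n/n})$ when $n\gtrsim q^3\max(\log p,\log^3n)$. Lee, Chae and Martin [2] justify Laplace approximations for model selection with an empirical prior when $s^3\log p=o(n)$, where $s$ is the true sparsity. Li and Lu [3] prove two-sided evidence bounds and a Bernstein–von Mises theorem under conditions that include $s^2\log p=o(n)$.

**One model.** Improving on Tang and Reid [4], Katsevich [5] proved relative error $O(d^2/n)$ for $d^2\ll n$, and showed by a quartic example that this is sharp. The strongest result I know is that of Katsevich and Katsevich [6]. For each fixed $k$, they expand the logarithm of a Laplace integral with remainder $O(d^{k+1}/n^k)$, up to logarithms for small $d$.

Each fixed order of that expansion reaches only $d=o(n^{k/(k+1)})$. It also assumes that the derivatives of $n^{-1}\log L$ up to order $2k+2$ have bounded operator norms. Regression likelihoods need not satisfy this when $d^2\gg n$. For logistic regression with standard Gaussian rows, the fourth derivative at $0$ has norm at least $|X_{1J}|^4/(8n)\approx d^2/(8n)$.

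**Proportional dimension.** For linear regression with a spherical prior, the Thouless–Anderson–Palmer (TAP) approximation to the log evidence has error $o_P(n)$ at high noise [7]. Liu and Yu [8] improved this to $O_P(1)$ at every noise level.

### 1.3 New results

Define $b_0=b$ and, for $v>0$ and $Z\sim N(0,1)$,
$$b_v(\eta)=-\min_{t\in\mathbb R}\log \mathbb E\exp\{t\sqrt vZ-b(\eta+\sqrt vZ)\}.$$
Let $L_v$ be the likelihood with $b$ replaced by $b_v$. Let $\hat\beta_J(v)$ maximize $L_v$ over $\mathbb R^J$, and put $\lambda_i=b_v''(X_i^\top\hat\beta_J(v))$. The *renormalized Laplace approximation* is
$$\mathrm{RL}_v(J)=L_v(\hat\beta_J(v))\,f_J(\hat\beta_J(v))\left(\frac{(2\pi)^d\prod_i(1+v\lambda_i)}{\det\sum_i\lambda_iX_{iJ}X_{iJ}^\top}\right)^{1/2}.$$
Thus $\mathrm{RL}_0=\mathrm{Lap}$. Call $v\in(0,\sqrt{d/n}]$ *admissible* if
$$\Phi_J(v):=\sum_i\frac{v\lambda_i}{1+v\lambda_i}\quad\text{satisfies}\quad|\Phi_J(v)-d|\le\sqrt d/4 .$$
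This formula is a form of the expectation propagation, or adaptive TAP, evidence [9, 10], with one common cavity variance $v$. The contribution here is its error bound.

Put $m_d=d\log\big(e(n+p)/d\big)$ and fix $\nu>0$. Constants $c,C$ depend only on $\nu$, on the constants in the hypotheses and, under (G), on $b$.

**Theorem 1.** *Assume (G), (A1), (B1), (B2) and $n\ge Cq\log(ep/q)$. With probability at least $1-(n+p)^{-\nu}$, every model $J$ has an admissible $v$, and for every $J$ and every admissible $v$,*
$$\left|\log\frac{\mathrm{Ev}(J)}{\mathrm{RL}_v(J)}\right|\le C\left(\frac{m_d}{n}+\sqrt{\frac dn}\right).$$
*Under (B3), the term $\sqrt{d/n}$ can be omitted.*

The error vanishes uniformly whenever $q\log(ep/q)=o(n)$. This is the usual threshold for consistent estimation of a $q$-sparse vector. In this range, for any prior on the models, all posterior model probabilities are recovered within a factor $1+o(1)$. Taking $p=q$ covers every dimension $d=o(n)$. Bisection finds an admissible $v$ using $O(\log n)$ concave maximizations (Section 5).

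**Theorem 2.** *(a) Theorem 1 holds with $\mathrm{Lap}$ in place of $\mathrm{RL}_v$ if $Cd^2/n$ is added to the bound.*

*(b) Under the same hypotheses, consider logistic regression with $\beta_0=0$ and $q\log(ep/q)=o(n)$. With probability tending to one, uniformly in $J$,*
$$\log\frac{\mathrm{Ev}(J)}{\mathrm{Lap}(J)}=(1+o(1))\frac{d^2}{4n}+o(1).$$

**Theorem 3.** *Let the design be fixed. Assume (A1)–(A3), (B1), (B2) and $n\ge Cq\log(ep/q)$. With probability at least $1-(n+p)^{-\nu}$, every model satisfies $|\hat\beta_J|\le a$ and*
$$\left|\log\frac{\mathrm{Ev}(J)}{\mathrm{Lap}(J)}\right|\le C\left(\sqrt{\frac dn}+\frac{d^2}n+\min\Big\{\sqrt{\frac{d^3}n},\ \frac{\sup|b''''|}{n^2}\sum_i|X_{iJ}|^4\Big\}\right).$$

The last bound is always $O(\sqrt{d^3/n})$, so Theorem 3 strengthens the main theorem of [1] under its own hypotheses. For logistic regression with bounded covariates it is $O(\sqrt{d/n}+d^2/n)$.

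**Scope.** Theorem 1 is the main advance. Its proof needs a Gaussian design and does not cover Poisson regression. The expansions of [6] allow general integrands and, where they apply, can have smaller remainders.

**Method.** Renormalization matches each likelihood factor to a Gaussian factor through the second moment. A conditional second moment argument, in the spirit of Bolthausen [11] and Ding and Sun [12], shows that with positive probability the error has a small gradient in the design matrix. Log-concavity bounds its Hessian nearby. Gaussian isoperimetry then gives exponentially high probability; compare second order concentration [13]. Theorem 3 uses the combination of parity and concentration from [5].

## 2. Preliminaries

The sequence $m_d$ is increasing, and $m_d\ge\max\{d,\log(n+p)\}$. There are at most $e^{m_d}$ subsets of $[p]$ of size at most $d$. Also
$$m_q\le q\log(ep/q)+q\log(2n/q).$$
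The sample size hypothesis therefore makes $m_q/n$ smaller than any prescribed constant.

We use three standard facts.

- **(T1)** [14] Let $\Xi$ be a standard Gaussian vector. If $g$ is 1-Lipschitz, then $\mathbb P(g(\Xi)\ge\mathbb Eg(\Xi)+t)\le e^{-t^2/2}$. For a Borel set $\mathcal G$, we have $\mathbb P(\Xi\in\mathcal G)\,\mathbb P(\operatorname{dist}(\Xi,\mathcal G)\ge t)\le e^{-t^2/4}$.
- **(T2)** [15] For $N\ge d$, the singular values of an $N\times d$ standard Gaussian matrix lie between $\sqrt N-\sqrt d-t$ and $\sqrt N+\sqrt d+t$. Each bound fails with probability at most $e^{-t^2/2}$.
- **(T3)** [16] For a density proportional to $e^{-V}$ on a convex set, with $\nabla^2V\succ0$, we have $\operatorname{Var}g\le\mathbb E[\nabla g^\top(\nabla^2V)^{-1}\nabla g]$.

**Lemma 1.** *Assume (A1) and (A2) for a fixed design, and let $m_q/n$ be small. There is $a=a(a_0,c_-,c_+)$ such that, with probability at least $1-e^{-(\nu+2)m_q}$, every model satisfies $|\nabla_J\log L(\beta_0)|\le C\sqrt{nm_q}$ and*
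$$\{\beta\in\mathbb R^J:\log L(\beta)\ge\log L(0)-n\}\subset\{|\beta|\le a\}.$$

*Proof.* Let $S=J\cup\operatorname{supp}\beta_0$ and $g=\nabla_S\log L(\beta_0)$, and evaluate $c_\pm$ at $a_0+1$. For $u\in\mathbb R^S$ with $|u|\le1$,
$$\log\mathbb Ee^{u^\top g}=\sum_i\{b(\theta_i+X_i^\top u)-b(\theta_i)-b'(\theta_i)X_i^\top u\}\le nc_+|u|^2/2.$$
Apply Chernoff's bound with $|u|=\sqrt{m_q/n}$. Take a union bound over $J$ and over a $1/2$-net of the unit sphere, of size at most $5^{2q}$. This gives $|g|\le C\sqrt{nm_q}\le nc_-/4$ with the stated probability.

Taylor's formula on $|\beta-\beta_0|=1$ and concavity now give
$$\log L(\beta)-\log L(\beta_0)\le-nc_-|\beta-\beta_0|/4\qquad(\beta\in\mathbb R^S,\ |\beta-\beta_0|\ge1).$$
Also $\log L(0)-\log L(\beta_0)\ge-n(c_-a_0/4+c_+a_0^2/2)$. The inclusion follows. ∎

Let $\mathcal D=\{z\in\mathbb R^d:|z|\le r_*\}$, where $r_*^2=K(d+\log n)$ and $K$ is a large constant. We may assume that $r_*^2/n$ is small. Brackets $\langle\cdot\rangle$ denote expectation under the density proportional to $e^{-V}1_{\mathcal D}$.

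**Lemma 2.** *Let $V$ be smooth and convex, with $c_0I\preceq\nabla^2V\preceq C_0I$ on $\{|z|\le\sqrt n\}$ and $|\nabla V(0)|\le C_0\sqrt d$. If $K$ is large in terms of $c_0,C_0$, then*
$$\int_{\mathcal D^c}e^{-V}+r_*\int_{\partial\mathcal D}e^{-V}\le\frac1n\int_{\mathcal D}e^{-V}.\tag{1}$$
*Under (B1) and (B2), for $|\beta|\le a$,*
$$\int_{\mathbb R^d} e^{-V(z)}f_J(\beta+z/\sqrt n)\,dz=f_J(\beta)\,\big(1+O(n^{-1}+E)\big)\int_{\mathcal D}e^{-V},\tag{2}$$
*where $E=\langle|z|\rangle/\sqrt n$. Under (B3) one may take $E=|\langle z\rangle|/\sqrt n+\langle|z|^2\rangle/n$.*

*Proof.* Normalize $V(0)=0$, and let $w_d$ be the volume of the ball of radius $\sqrt d$. Then $\int_{\mathcal D}e^{-V}\ge e^{-2C_0d}w_d$.

For large $K$, we have $V\ge c_0r_*^2/4$ on $\partial\mathcal D$. By convexity, $V(z)\ge c_0r_*|z|/4$ outside $\mathcal D$. Hence, for $t\ge r_*$,
$$t\int_{|z|=t}e^{-V}\le dw_d(t/\sqrt d)^de^{-c_0r_*t/4}\le dw_de^{-c_0r_*t/8}.$$
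The left side of (1) is thus at most $2dw_de^{-c_0r_*^2/8}$, which proves (1).

For (2), use (1) and $f_J\le e^{K_2+aK_1}f_J(\beta)$ outside $\mathcal D$. Inside, the ratio $f_J(\beta+z/\sqrt n)/f_J(\beta)$ is $1+O(|z|/\sqrt n)$. Under (B3) it is $1+z^\top\nabla\log f_J(\beta)/\sqrt n+O(|z|^2/n)$. ∎

From here through Section 5, $b$ is as in (G).

**Lemma 3.** *There is $v_0\in(0,1]$ such that $b_v(\eta)-b(\eta)$ is smooth on $\mathbb R\times[0,v_0]$, with bounded partial derivatives of every order. For $0<v\le v_0$, the number $\lambda=b_v''(\eta)$ is positive. The functions*
$$F(w)=e^{b_v(\eta)+b_v'(\eta)w-b(\eta+w)},\qquad F^\circ(w)=(1+v\lambda)^{1/2}e^{-\lambda w^2/2}$$
*are probability densities with respect to $N(0,v)$, both with mean $0$ and variance $v/(1+v\lambda)$. Moreover,*
$$\partial_vb_v=\frac{b_v''}{2(1+vb_v'')}.\tag{3}$$

*Proof.* Let $\Psi(\theta)=\log\mathbb Ee^{\theta\sqrt vZ-b(\sqrt vZ)}$. Translating the Gaussian variable and putting $\theta=t+\eta/v$ gives
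$$b_v(\eta)=\Psi^*(\eta)-\eta^2/(2v),$$
where $\Psi^*$ is the Legendre transform. So the minimizing $t$ equals $b_v'(\eta)$, and $F$ is a density with mean zero. Its variance is $1/(\Psi^*)''(\eta)=v/(1+v\lambda)$. By (T3) and $b''>0$, this variance is less than $v$, so $\lambda>0$. The claims about $F^\circ$ are immediate.

Differentiating the $N(0,v)$ density in $v$, with $t$ held at its minimizer, gives $\partial_vb_v=\{v-v/(1+v\lambda)\}/(2v^2)$. This is (3).

For smoothness, put $D_\eta(w)=b(\eta+w)-b(\eta)-b'(\eta)w\in[0,Cw^2]$ and
$$\mathcal L(\eta,\tau,\omega,u)=\log\mathbb Ee^{\tau W-D_\eta(W)},\qquad W=\omega+\sqrt uZ.$$
For $|\tau|\le1$, each derivative of $e^{\tau w-D_\eta(w)}$ in $(\eta,\tau,w)$ is bounded by $e^{|w|}$ times a polynomial in $|w|$, uniformly in $\eta$. The expectation satisfies the heat equation $\partial_u=\frac12\partial_\omega^2$, and it is bounded below by Jensen's inequality. Thus all derivatives of $\mathcal L$ are bounded on $\mathbb R\times[-1,1]^2\times[0,1]$.

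Write the minimizer as $t=b'(\eta)+\tau$. By Gaussian integration by parts, it is characterized by $\partial_\omega\mathcal L(\eta,\tau,0,v)=0$. At $v=0$ the left side equals $\tau$. For small $v$ it is therefore $\tau+O(v)$, with $\tau$-derivative at least $1/2$. So it has a root $\tau(\eta,v)=O(v)$, whose derivatives are all bounded by implicit differentiation. Finally, $b_v(\eta)-b(\eta)=-\mathcal L(\eta,\tau(\eta,v),0,v)$. ∎

Put $\phi=-\log F$ and $\psi(w)=\phi'(w)-\lambda w$. For $|\omega|\le1$ and $0\le u\le1$, with $W=\omega+\sqrt uZ$, define
$$k(\omega,u)=\mathbb EF(W),\qquad k^\circ(\omega,u)=\mathbb EF^\circ(W),\qquad\sigma(\omega,u)=\mathbb E(\psi F)(W).$$
As in the last proof, these functions have bounded derivatives, and $k,k^\circ\ge c$.

**Lemma 4.** *Put $x=u-v$. There are bounded coefficients $\gamma_1,\gamma_2$, depending on $(\eta,v)$, such that*
$$\log(k/k^\circ)=\gamma_1\omega^3+\gamma_2\omega x+O(\omega^4+x^2).\tag{4}$$
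*Moreover,*
$$|\partial_\omega k|+|\partial_\omega k^\circ|+|\partial_\omega\sigma|\le C(|\omega|+|x|),\qquad|\sigma|\le C(\omega^2+|x|).\tag{5}$$

*Proof.* By Lemma 3, at $(0,v)$ we have $k=1$, $\partial_\omega k=0$ and $\partial_\omega^2k=2\partial_uk=-\lambda/(1+v\lambda)$. The same holds for $k^\circ$. Gaussian integration by parts gives
$$\sigma=-(1+\lambda u)\partial_\omega k-\lambda\omega k.$$
Hence $\sigma=\partial_\omega\sigma=0$ at $(0,v)$. Now apply Taylor's formula. ∎

**Regular matrices.** Call a matrix $A$ with $n$ rows *$j$-regular* if $\|A\|\le j$ and every submatrix formed from at least $0.99n$ rows has least singular value at least $1/j$.

Let $X$ be $n\times d$ standard Gaussian, with $d\le n/100$. There are at most $(100e)^{n/100}$ relevant sets of rows. For large $n$, (T2) with $t=\sqrt n/2$ gives
$$\mathbb P(X/\sqrt n\text{ is not 3-regular})\le e^{-n/20}.\tag{6}$$

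If $\eta\in\mathbb R^n$ and $|\eta|\le M\sqrt n$, then at least $0.99n$ entries of $\eta$ lie in $[-10M,10M]$. Consequently, for 4-regular $A$ and $0\le v\le v_0$,
$$A^\top\operatorname{diag}(b_v''(\eta_i))A\asymp I,\qquad\sum_ib_v''(\eta_i)\asymp n,\tag{7}$$
with constants depending only on $M$ and $b$.

## 3. The core estimate

Fix $M$ and $m\ge d+\log n$. Put $\epsilon=\sqrt{m/n}$ and assume that $\epsilon$ is small. In this section constants do not depend on $m$, and $o(1)$ denotes a quantity tending to zero with $\epsilon$, uniformly in everything else. Note that $n\to\infty$ as $\epsilon\to0$.

Call $(\eta,v)\in\mathbb R^n\times(0,v_0]$ *balanced* if, with $\lambda_i=b_v''(\eta_i)$,
$$|\eta|\le M\sqrt n,\qquad\Big|\sum_i\frac{v\lambda_i}{1+v\lambda_i}-d\Big|\le\frac{\sqrt d}2.$$
Fix a balanced pair. By (7), $v\asymp d/n$. A subscript $i$ on $F,\phi,\psi,k,\sigma$ refers to the parameters $(\eta_i,v)$.

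For an $n\times d$ matrix $A$, put $\Lambda=\operatorname{diag}(\lambda_i)$, $H=A^\top\Lambda A$ and $V(z)=\sum_i\phi_i((Az)_i)$. Define
$$\mathcal I(A)=\int_{\mathcal D}e^{-V},\qquad \mathcal I^\circ(A)=\int_{\mathcal D}\prod_iF_i^\circ((Az)_i)\,dz,$$
$$\bar{\mathcal I}(A)=\Big(\frac{(2\pi)^d\prod_i(1+v\lambda_i)}{\det H}\Big)^{1/2},\qquad\Delta(A)=\log\frac{\mathcal I(A)}{\bar{\mathcal I}(A)}.$$
Write $\psi$ and $\phi'$ for the vectors with entries $\psi_i((Az)_i)$ and $\phi_i'((Az)_i)$.

If $A$ is 4-regular, Lemma 2 applies to $V$. This follows from (7) and from $\phi_i'(0)=O(v)$, which gives $|\nabla V(0)|\le C\sqrt n\,v\le C\sqrt d$. Lemma 2 also applies to $z^\top Hz/2$, so
$$\mathcal I^\circ(A)=\bar{\mathcal I}(A)(1+O(1/n)).\tag{8}$$

Put $\ell=\min(d,2)$ and $T=\sqrt{2\log(n/m)}$. Then $T^2\le2m$ and $T\epsilon=o(1)$. Let $\Xi$ be an $n\times(d-\ell)$ standard Gaussian matrix, which is empty if $d\le2$.

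### 3.1 Moments

**Lemma 5.** *Let $G'$ be a fixed $n\times\ell$ matrix with entries in $[-T,T]$, such that $G'/\sqrt n$ is 4-regular. For $A=(G',\Xi)/\sqrt n$,*
$$\mathbb E\mathcal I=(1+O(\epsilon^2))\,\mathbb E\mathcal I^\circ,\tag{9}$$
$$\mathbb E\mathcal I^2\le C(\mathbb E\mathcal I)^2,\qquad\mathbb E(\mathcal I^\circ)^2\le C(\mathbb E\mathcal I^\circ)^2,\tag{10}$$
$$\mathbb E\Big[\mathcal I^2\big(|\langle\psi\rangle|^2+\|\langle\psi z^\top\rangle\|_F^2\big)\Big]\le C\epsilon^2(\mathbb E\mathcal I)^2.\tag{11}$$

*Proof.* Write $z=(s,r\vartheta)$, where $s\in\mathbb R^\ell$, $r\ge0$, and $\vartheta$ is a unit vector in $\mathbb R^{d-\ell}$. If $d\le2$, set $r=0$ and omit all integrations over $r$ and $\vartheta$. Put
$$\omega=G's/\sqrt n,\quad u=r^2/n,\quad x=u-v,\quad r_0=\sqrt{nv}\asymp\sqrt d,$$
$$\Theta=1+|s|^2+(r-r_0)^2,\qquad\Omega=\sum_i\omega_i^4+nx^2.$$
For fixed $z$, the variables $(Az)_i$ are independent $N(\omega_i,u)$.

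On $\mathcal D$ we have
$$u\le C\epsilon^2,\quad r^2\le Cd\Theta,\quad|\omega|^2\le16|s|^2,\quad nx^2=\frac{(r-r_0)^2(r+r_0)^2}n\le C\epsilon^2\Theta.\tag{12}$$
Also $\max_i\omega_i^2\le2T^2|s|^2/n$. This is both $o(1)$ and at most $4\epsilon^2\Theta$. Therefore
$$\Omega\le C\epsilon^2\Theta^2,\qquad\Omega\le o(1)\Theta.\tag{13}$$

*Step 1: the averaged measure.* Let $\mu$ and $\mu^\circ$ be the laws of $(s,r)$ under the densities on $\mathcal D$ proportional to $\prod_ik_i(\omega_i,u)$ and $\prod_ik_i^\circ(\omega_i,u)$. For $d\ge3$, the density of $\mu^\circ$ is proportional to
$$\exp\Big\{-Q(r)-\frac12\sum_i\frac{\lambda_i\omega_i^2}{1+u\lambda_i}\Big\},\qquad Q(r)=\frac12\sum_i\log\Big(1+\frac{\lambda_ir^2}n\Big)-(d-3)\log r.$$
By (7), the sum involving $\omega$ is of order $|s|^2$. Also $Q''\ge c$ on $(0,r_*]$ and $Q''\le C$ on $[r_0,r_*]$. Balance gives
$$|Q'(r_0)|\le(\sqrt d/2+3)/r_0\le C.$$
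Bound the normalizing constant below by integrating over $|s|\le1$ and $r_0\le r\le r_0+1$. This shows that $\mu^\circ$ has density at most $Ce^{-c\Theta}$. For $d\le2$ the same bound follows from the $s$-part alone.

*Step 2: first moments.* Let $\chi=\sum_i\log(k_i/k_i^\circ)$, so that $\mathbb E\mathcal I/\mathbb E\mathcal I^\circ=\int e^\chi d\mu^\circ$. By (4), $\chi=\chi_1+O(\Omega)$, where $\chi_1$ is odd in $s$. By Cauchy–Schwarz,
$$|\chi_1|\le C|\omega|\sqrt\Omega\le C\sqrt{\Theta\Omega}.$$
Thus (13) gives $|\chi|\le o(1)\Theta$ and
$$|e^\chi-1-\chi_1|\le C\epsilon^2\Theta^3e^{o(1)\Theta}.$$
Since $\mu^\circ$ is symmetric in $s$, this proves (9). It also shows that $\mu$ has density at most $Ce^{-c\Theta}$.

*Step 3: second moments.* Fix $(s,r)$. Let $Z,Z'$ be jointly Gaussian standard normals with correlation $\rho$, and put $W=\omega_i+\sqrt uZ$ and $W'=\omega_i+\sqrt uZ'$. For $g\in\{F_i,F_i^\circ,\psi_iF_i\}$, the Hermite expansion gives
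$$\mathbb E[g(W)g(W')]=(\mathbb Eg(W))^2+u(\mathbb Eg'(W))^2\rho+\sum_{j\ge2}g_j^2\rho^j,\tag{14}$$
where $\sum_{j\ge2}g_j^2\le\frac12u^2\,\mathbb Eg''(W)^2\le Cu^2$.

Let $M_i(\rho)$ and $N_i(\rho)$ be the series (14) for $g=F_i$ and $g=\psi_iF_i$, each divided by $k_i^2$. They have nonnegative coefficients, and $M_i(0)=1$. Put
$$\mathsf M=\prod_iM_i,\qquad\mathsf N=\sum_iN_i\prod_{j\ne i}M_j,\qquad P=\prod_i\frac{F_i((Az)_i)}{k_i}.$$
Let $\mathrm{Av}$ denote the uniform average over $\vartheta$. Now let $\rho$ be the inner product of two independent uniform directions, with $\rho=0$ if $d\le2$. Independence of the rows gives
$$\begin{aligned}\mathbb E(\mathrm{Av}P)^2&=\mathbb E\,\mathsf M(\rho),\\ \mathbb E|\mathrm{Av}(\psi P)|^2&=\mathbb E\,\mathsf N(\rho),\\ \mathbb E\|\mathrm{Av}(\psi z^\top P)\|_F^2&=|s|^2\,\mathbb E\,\mathsf N(\rho)+r^2\,\mathbb E[\rho\,\mathsf N(\rho)].\end{aligned}\tag{15}$$
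The variable $\rho$ is symmetric. For $d\ge3$ the moments of $(d-2)\rho^2$ are at most those of $Z^2$. Hence $\mathbb Ee^{d\rho^2/12}\le\sqrt2$.

Put $t=|\rho|$ and $\alpha=u(|s|^2+nx^2)+nu^2t^2$. By (12), and because $nu^2/d\le r_*^4/(nd)=o(1)$,
$$\alpha\le C\epsilon^2\Theta(1+dt^2),\qquad\alpha\le o(1)(\Theta+dt^2).\tag{16}$$
Write "odd" for the odd part of a power series. From (5) and (14),
$$\sum_i(M_i(t)-1)\le C\alpha,\qquad\sum_iN_i(t)\le C(\Omega+\alpha),\qquad\sum_i\big(M_i^{\rm odd}(t)+N_i^{\rm odd}(t)\big)\le Ct\alpha.$$
Series with nonnegative coefficients satisfy $(gh)^{\rm odd}\le g^{\rm odd}h+gh^{\rm odd}$ on $[0,1]$. Hence
$$\mathsf M(t)\le e^{C\alpha},\qquad\mathsf N(t)\le C(\Omega+\alpha)e^{C\alpha},\qquad\mathsf N^{\rm odd}(t)\le Ct\alpha(1+\Omega+\alpha)e^{C\alpha}.$$

By symmetry, $\mathbb E[\rho\,\mathsf N(\rho)]=\mathbb E[t\,\mathsf N^{\rm odd}(t)]$. Also $r^2t^2\le C\Theta\,dt^2$. Using (13) and (16), the first line of (15) is therefore at most $Ce^{o(1)\Theta}$. The other two lines are at most $C\epsilon^2\Theta^3e^{o(1)\Theta}$.

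Finally,
$$\mathcal I\langle g\rangle=\mathbb E\mathcal I\cdot\int\mathrm{Av}(gP)\,d\mu\qquad\text{for }g=1,\ \psi,\ \psi z^\top.$$
Minkowski's inequality in $L^2$ and the density bound on $\mu$ give (11) and the first part of (10). The argument for $\mathcal I^\circ$ is identical. ∎

### 3.2 Stability

**Lemma 6.** *Suppose that all matrices within Frobenius distance $13\epsilon$ of $A$ are 4-regular, and that*
$$|\langle\psi\rangle_A|+\|\langle\psi z^\top\rangle_A\|_F\le C_0\epsilon.\tag{17}$$
*Then, whenever $\|B\|_F\le13\epsilon$,*
$$|\Delta(A+B)-\Delta(A)|\le C\epsilon^2,\qquad|\langle z\rangle_{A+B}|\le C\epsilon,$$
*where $C$ may depend on $C_0$.*

*Proof.* We have $\nabla V=Hz+A^\top\psi$. Integrate by parts on $\mathcal D$ and use (1) for the boundary terms:
$$H\langle z\rangle+A^\top\langle\psi\rangle=O(1/n),\qquad H\langle zz^\top\rangle+A^\top\langle\psi z^\top\rangle=I+O(1/n).$$
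The errors are in Euclidean and Frobenius norm. Thus $|\langle z\rangle|+|\langle\phi'\rangle|\le C\epsilon$, and
$$\nabla_A\Delta=\Lambda A\big(H^{-1}-\langle zz^\top\rangle\big)-\langle\psi z^\top\rangle$$
has Frobenius norm at most $C\epsilon$.

Consider $A_t=A+tB$ for $0\le t\le1$, with dots denoting $t$-derivatives. Put $U(t)=1+|\langle z\rangle_t|+|\langle\phi'\rangle_t|$. The map $z\mapsto\phi'$ is $C$-Lipschitz, so (T3) gives $\operatorname{Cov}_t(z)\preceq CI$ and $\operatorname{Cov}_t(\phi')\preceq CI$. Consequently,
$$\langle|Bz|^2+|B^\top\phi'|^2\rangle_t\le C\epsilon^2U^2.$$
Now $\dot V=\phi'^\top Bz$ and $\nabla_z\dot V=A_t^\top\operatorname{diag}(\phi_i'')Bz+B^\top\phi'$. By (T3) again, $\operatorname{Var}_t\dot V\le C\epsilon^2U^2$.

It follows that both
$$\frac d{dt}\langle z\rangle_t=-\operatorname{Cov}_t(z,\dot V),\qquad\frac d{dt}\langle\phi'\rangle_t=\langle\operatorname{diag}(\phi_i'')Bz\rangle_t-\operatorname{Cov}_t(\phi',\dot V)$$
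have norm at most $C\epsilon U$. Grönwall's inequality gives $U\le C$, and hence $|\langle z\rangle_1|\le C\epsilon$. Moreover,
$$\frac{d^2}{dt^2}\log\mathcal I(A_t)=\operatorname{Var}_t\dot V-\Big\langle\sum_i\phi_i''\,(Bz)_i^2\Big\rangle_t=O(\epsilon^2),$$
$$\frac{d^2}{dt^2}\log\det H_t=2\operatorname{tr}(H_t^{-1}B^\top\Lambda B)-\operatorname{tr}\big((H_t^{-1}\dot H_t)^2\big)=O(\epsilon^2).$$
Taylor's formula completes the proof. ∎

### 3.3 From positive probability to high probability

For an $n\times\ell$ matrix $G$, let $G'$ be obtained by clipping its entries to $[-T,T]$. Call $G$ *good* if
$$\|G-G'\|_F\le3\sqrt m,\qquad\mathbb P_\Xi\big((G,\Xi)/\sqrt n\text{ is not 3-regular}\big)\le e^{-n/40}.$$
For standard Gaussian $G$, we have $\mathbb E\|G-G'\|_F^2\le2ne^{-T^2/2}=2m$. By (T1), (6) and Markov's inequality,
$$\mathbb P(G\text{ is not good})\le2e^{-m}.\tag{18}$$

**Proposition 7.** *Fix a balanced pair and a good $G$. There is a Borel set $\mathcal G$ with*
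$$\mathbb P\big(\operatorname{dist}(\Xi,\mathcal G)>5\sqrt m\big)\le e^{-2m}$$
*such that, whenever $\operatorname{dist}(\Xi,\mathcal G)\le10\sqrt m$, the matrix $A=(G,\Xi)/\sqrt n$ satisfies*
$$|\Delta(A)|\le C\epsilon^2,\qquad|\langle z\rangle_A|\le C\epsilon.\tag{19}$$
*Distances are in Frobenius norm.*

*Proof.* Goodness implies that $G/\sqrt n$ is 3-regular, so $G'/\sqrt n$ is 4-regular. Apply Lemma 5 to $A'(\Xi)=(G',\Xi)/\sqrt n$.

By (10) and the Paley–Zygmund inequality, $\mathcal I\ge\frac12\mathbb E\mathcal I$ with probability at least $c$. By Markov's inequality and (11), there is then an event of probability at least $c/2$ on which:

- $(G,\Xi)/\sqrt n$ is 3-regular;
- $\frac12\le\mathcal I(A')/\mathbb E\mathcal I\le C$;
- $A'$ satisfies (17), for a suitable constant $C_0$.

On this event $|\log\det H|\le Cd$, so $\Delta(A')$ lies in a deterministic interval of length at most $n$. By the pigeonhole principle, there are a number $\Delta_0$ and a subset $\mathcal G$ of this event, of probability at least $cn^{-2}$, on which $|\Delta(A')-\Delta_0|\le1/n$. Since $m\ge\log n$, (T1) gives the stated probability bound.

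Suppose $\operatorname{dist}(\Xi,\mathcal G)\le10\sqrt m$. By inner regularity we may take $\mathcal G$ compact. Then both $(G,\Xi)/\sqrt n$ and $A'(\Xi)$ are within $13\epsilon$ of $A'(\Xi_0)$ for some $\Xi_0\in\mathcal G$. Lemma 6 applies at $A'(\Xi_0)$, because this matrix is within $3\epsilon$ of a 3-regular one. Hence both matrices satisfy
$$\Delta=\Delta_0+O(\epsilon^2),\qquad|\langle z\rangle|\le C\epsilon.$$

It remains to identify $\Delta_0$. Let $\mathcal H=\{\operatorname{dist}(\Xi,\mathcal G)\le5\sqrt m\}$, and evaluate the integrals at $A'(\Xi)$. By (8),
$$\mathbb E[\mathcal I1_{\mathcal H}]=e^{\Delta_0+O(\epsilon^2)}\,\mathbb E[\mathcal I^\circ1_{\mathcal H}].$$
By (10) and Cauchy–Schwarz, removing $1_{\mathcal H}$ changes each expectation by a factor $1+O(e^{-m})$. Since $e^{-m}\le1/n\le\epsilon^2$, (9) gives $\Delta_0=O(\epsilon^2)$. ∎

## 4. Proof of Theorem 1

**Step 1: the design and the estimators.** Let $\mathbf X_S$ be the design matrix restricted to the columns $S$. By (6) and a union bound, with probability at least $1-e^{-cn}$ all matrices $\mathbf X_S\Sigma_S^{-1/2}/\sqrt n$ with $|S|\le2q$ are 3-regular. Then (A2) holds by (7), so Lemma 1 applies conditionally on the design.

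For $v\le\sqrt{d/n}$, Lemma 3 gives $|\log L_v-\log L|\le Cnv\le n/2$. By Lemma 1 and strict concavity, $\hat\beta_J(v)$ exists, is unique, and has norm at most $a$. It is smooth in $v$ by the implicit function theorem. By (7), $\Phi_J(v)\asymp nv$. Hence $\Phi_J(v)=d$ has a solution in $(0,\sqrt{d/n}]$.

Fix $J$ and change coordinates so that $X=\mathbf X_J\Sigma_J^{-1/2}$ is standard Gaussian. This leaves $\mathrm{Ev}$ and $\mathrm{RL}_v$ unchanged, and changes only the constants in (2). The estimators now have norm at most $a'=a\sqrt\kappa$. We apply Section 3 with $M=3a'$ and $m=C_1m_d$, where $C_1$ is chosen below.

**Step 2: the residuals are not small.** Condition on a design as in Step 1. At least $0.99n$ of the $\theta_i$ lie in a fixed bounded interval. Since $b''>0$, the base measure has at least two support points. For these $i$, therefore, $\inf_t\mathbb P(|Y_i-t|\ge c)\ge c$.

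Hoeffding's inequality gives $\mathbb P(|Y-y|\le c\sqrt n)\le e^{-cn}$ for each fixed $y\in\mathbb R^n$. The map $\beta\mapsto b'(X\beta)$, with $b'$ applied entrywise, is $C\sqrt n$-Lipschitz. Also $|b_v'-b'|\le Cv$. A net of $C^d$ points now shows that, with probability at least $1-e^{-cn}$,
$$|Y-b_v'(X\beta)|\ge c_2\sqrt n\qquad\text{for all }|\beta|\le a',\ v\le\sqrt{d/n}.\tag{20}$$
A union bound makes this simultaneous in $J$.

**Step 3: approximate solutions of the score equation.** Probabilities in this step are not conditioned on the preceding events. Put $\delta=n^{-3}$. Take a $\delta$-net of $\{|\beta|\le a'\}\times(0,\sqrt{d/n}]$ with at most $(C/\delta)^{d+1}$ points.

For a net point $(\beta,v)$, put $\eta=X\beta$ and $R=Y-b_v'(\eta)$. Call the point *exceptional* if all of the following hold:

1. $(\eta,v)$ is balanced.
2. $|R|\ge c_2\sqrt n$ and $|X^\top R|\le C_2n\delta$.
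3. (19) fails for $A=X/\sqrt n$.

Here $C_2$ is chosen so that $(\beta,v)\mapsto X^\top b_v'(X\beta)$ is $C_2n$-Lipschitz whenever $\|X\|\le3\sqrt n$.

By Gaussian regression, the vector $(\theta_i)$ equals $X\beta_*$ plus a vector independent of $X$, for some deterministic $\beta_*$. Rotate coordinates so that $\beta$ and $\beta_*$ are supported on the first $\ell$ coordinates, and write $X=(G,\Xi)$. Then $\Xi$ is independent of $(G,Y)$, whereas $\eta$ and $R$ are functions of $(G,Y)$.

Condition on $(G,Y)$. We may assume that condition 1 holds and that $|R|\ge c_2\sqrt n$. The vector $\gamma=\Xi^\top R/|R|$ is standard Gaussian, and it is independent of $\Xi_\perp=\Xi-R\gamma^\top/|R|$. Condition 2 forces $|\gamma|\le C\sqrt n\,\delta\le1$. By the volume of a ball, this has probability at most $(C\delta\sqrt{n/d})^{d-\ell}$.

If $G$ is good and $|\gamma|\le1$, condition 3 forces $\operatorname{dist}(\Xi_\perp,\mathcal G)>9\sqrt m$, by Proposition 7. This event is independent of $\gamma$. Its probability is at most
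$$\mathbb P(\operatorname{dist}(\Xi,\mathcal G)>5\sqrt m)+\mathbb P(|\gamma|>4\sqrt m)\le e^{-m}.$$
Using (18) for the remaining $G$, the probability that some net point is exceptional is at most
$$3e^{-m}(C/\delta)^{d+1}\big(C\delta\sqrt{n/d}\big)^{d-\ell}\le e^{-m}C^dn^9(n/d)^{d/2}\le e^{-m+Cm_d}.$$
The last constant does not depend on $C_1$. Choose $C_1$ so that the bound is at most $e^{-(\nu+4)m_d}$. Its sum over all models is at most $(n+p)^{-\nu}\sum_{d\ge1}e^{-3d}$.

Thus, with probability at least $1-\frac12(n+p)^{-\nu}$, the conclusions of Steps 1 and 2 hold and no model has an exceptional point.

**Step 4: the actual estimator.** Work on this event. Let $v$ be admissible, and write $\hat\beta=\hat\beta_J(v)$. The score equation is
$$X^\top\{Y-b_v'(X\hat\beta)\}=0.\tag{21}$$
By (20) and (21), a net point within $\delta$ of $(\hat\beta,v)$ satisfies condition 2.

Passing to that point changes each $\eta_i$ by at most $3\sqrt n\,\delta$. We have
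$$\phi(w)=D_\eta(w)-(b_v-b)(\eta)-(b_v-b)'(\eta)w,$$
so $|\partial_\eta\phi|+|\partial_v\phi|\le C(1+w^2)$. Hence $V$ changes by $O(n^{-3/2})$, uniformly on $\mathcal D$. The same bound holds for $\log\bar{\mathcal I}$ and for the sum defining balance. It follows that $\Delta$ and $\langle z\rangle$ change by $O(1/n)$.

The net point is therefore balanced. Since it is not exceptional, it satisfies (19). So (19) also holds at $(X\hat\beta,v)$, with a larger constant.

**Step 5: the evidence.** By (21), with $A=X/\sqrt n$, we have the exact identity
$$L(\hat\beta+z/\sqrt n)=L_v(\hat\beta)\,e^{-V(z)}.$$
By definition, $\mathrm{RL}_v(J)=n^{-d/2}L_v(\hat\beta)f_J(\hat\beta)\bar{\mathcal I}(A)$. Thus (2) gives
$$\mathrm{Ev}(J)/\mathrm{RL}_v(J)=e^{\Delta(A)}\big(1+O(n^{-1}+E)\big).$$
By (19) and (T3), $|\langle z\rangle|\le C\epsilon$ and $\langle|z|^2\rangle\le Cd$. So $E\le C\sqrt{d/n}$ in general, and $E\le C\epsilon^2$ under (B3). Since $|\Delta(A)|\le Cm_d/n$, the theorem follows. ∎

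## 5. Proof of Theorem 2

Keep the event and coordinates of Section 4, and let $x_i$ be the rows of $X$. The function $(\sum_i|x_i|^4)^{1/4}$ is 1-Lipschitz in $X$, with mean at most $(3nd^2)^{1/4}$. By (T1), outside a further event of probability at most $\frac12(n+p)^{-\nu}$, every model satisfies
$$\Big(\sum_i|x_i|^4\Big)^{1/2}\le C(d\sqrt n+m_d).\tag{22}$$

For $0\le w\le\sqrt{d/n}$, put
$$\eta=X\hat\beta_J(w),\qquad\lambda_i=b_w''(\eta_i),\qquad h_i=x_i^\top(X^\top\Lambda X)^{-1}x_i.$$
Let dots denote total derivatives in $w$. Differentiating the score equation gives
$$\dot\eta=-X(X^\top\Lambda X)^{-1}X^\top(\partial_wb_w')(\eta),\qquad\dot\lambda_i=(\partial_wb_w'')(\eta_i)+b_w'''(\eta_i)\dot\eta_i.\tag{23}$$
By (7) and Lemma 3, $|\dot\eta|+|\dot\lambda|\le C\sqrt n$, and $w\mapsto\hat\beta_J(w)$ is $C$-Lipschitz. In particular $|\Phi_J'|\le Cn$, which proves the claim about bisection in Section 1.3.

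Put $\Gamma(w)=\log\{\mathrm{RL}_w(J)/f_J(\hat\beta_J(w))\}$. The score equation and (3) give
$$\dot\Gamma(w)=\frac12\sum_i\dot\lambda_i\Big(\frac w{1+w\lambda_i}-h_i\Big).\tag{24}$$
Choose $v\asymp d/n$ with $\Phi_J(v)=d$. By (22), for $w\le v$ the vector in parentheses has norm at most $C(d/\sqrt n+m_d/n)$. Therefore
$$|\Gamma(v)-\Gamma(0)|\le C\Big(\frac{d^2}n+\frac{dm_d}{n^{3/2}}\Big)\le C\Big(\frac{d^2}n+\frac{m_d^2}{n^2}\Big).$$
The log prior changes by $O(v)$. Together with Theorem 1, this proves (a).

For (b), the score bound in Lemma 1 and strong concavity give $|\hat\beta_J|\le C\sqrt{m_q/n}=o(1)$. Hence $|\eta|=o(\sqrt n)$, uniformly in $J$ and in $w\le v$.

For the logistic model, $b''(0)=1/4$, $b'''(0)=0$ and $b''''(0)=-1/8$. By (3), $\partial_wb_w^{(j)}=\frac12b^{(j+2)}+O(w)$. So (23) gives, in Euclidean norm,
$$\dot\eta=o(\sqrt n),\qquad\lambda=\tfrac14\mathbf 1+o(\sqrt n),\qquad\dot\lambda=-\tfrac14\lambda+o(\sqrt n).$$
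It follows that $\Phi_J(w)=(1+o(1))nw/4$ and $v=(1+o(1))4d/n$. Since $\sum_i\lambda_ih_i=d$, equation (24) becomes
$$\dot\Gamma(w)=\tfrac18\{d-\Phi_J(w)\}+o(d+m_d/\sqrt n).$$
Integrating over $[0,v]$ gives $\Gamma(v)-\Gamma(0)=(1+o(1))d^2/(4n)+o(1)$. Theorem 1 completes the proof. ∎

## 6. Proof of Theorem 3

Work on the event of Lemma 1, on which $|\hat\beta_J|\le a$. Put
$$V_1(z)=\log L(\hat\beta_J)-\log L(\hat\beta_J+z/\sqrt n),\qquad V_0(z)=\frac{z^\top H_J(\hat\beta_J)z}{2n}.$$
Let $\mathcal R=V_1-V_0$ and $V_t=V_0+t\mathcal R$ for $0\le t\le1$. By (A2), every $V_t$ satisfies the hypotheses of Lemma 2, and $z^\top\nabla V_t\ge c|z|^2$ on $\mathcal D$.

Apply the divergence theorem to $|z|^2ze^{-V_t}$ on $\mathcal D$. The boundary term is nonnegative, so $c\langle|z|^4\rangle_t\le(d+2)\langle|z|^2\rangle_t$. Hence $\langle|z|^4\rangle_t\le Cd^2$.

By (A3), $|\nabla\mathcal R|\le C|z|^2/\sqrt n$. Then (T3) gives
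$$0\le\frac{d^2}{dt^2}\log\int_{\mathcal D}e^{-V_t}=\operatorname{Var}_t\mathcal R\le Cd^2/n.$$
Combining Taylor's formula in $t$ with (1) and (2),
$$\log\frac{\mathrm{Ev}(J)}{\mathrm{Lap}(J)}=-\langle\mathcal R\rangle_0+O\Big(\frac{d^2}n+\sqrt{\frac dn}\Big).$$

Since $|\mathcal R|\le C|z|^3/\sqrt n$, we have $|\langle\mathcal R\rangle_0|\le C\sqrt{d^3/n}$. Alternatively, the cubic Taylor term of $\mathcal R$ has mean zero by symmetry. The measure $\langle\cdot\rangle_0$ is a centered Gaussian with covariance at most $CI$, conditioned on an event of probability at least $1/2$. Therefore
$$|\langle\mathcal R\rangle_0|\le\frac{\sup|b''''|}{24n^2}\sum_i\langle(X_{iJ}^\top z)^4\rangle_0\le\frac{C\sup|b''''|}{n^2}\sum_i|X_{iJ}|^4.$$
Taking the smaller of the two bounds proves the theorem. ∎
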